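\documentclass[aps,pra,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\begin{document}

\title{Odd-parity relaxation spectrum and long-lived differential rotation\\ of trapped two-dimensional Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odd-parity deformations of a two-dimensional Fermi surface relax at a rate $\sim T^4$, far below the usual Fermi liquid rate $\sim T^2$. A trap mixes odd and even deformations, and the signature proposed so far for atomic gases is an indirect correction to the damping of the quadrupole mode. Here we show from the linearized Boltzmann equation, with the full collision integral, that a rotationally symmetric cloud has long-lived modes of its own. They are the odd functions of the single-particle angular momentum, and their decay rate is at most of order $T^4\ln(T_F/T)$ at every trap frequency. At low temperature they obey a fourth-order diffusion equation with an explicit coefficient. We obtain its spectrum in closed form for a circular box, and its lowest nonzero eigenvalue to one percent for a harmonic trap. For the box we also express the rates through bulk quantities at finite temperature. In the tomographic regime, one half of the simplest differential rotation profile survives viscous damping and decays at one half of the bulk $m=3$ rate.
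\end{abstract}

\maketitle

\section*{Introduction}

Collisions in a degenerate Fermi gas are confined to a thin shell around the Fermi surface, and most deviations from equilibrium therefore relax at a rate $\gamma_e\sim T^2/T_F$~\cite{baym}. Two dimensions are special. The collisions that redistribute particles along the Fermi circle are head-on, and they leave the part of the distribution that is odd in momentum unchanged~\cite{gurzhi}. Odd angular harmonics decay at the much smaller rate $\gamma_o\sim T^4/T_F^3$, through an angular diffusion that is approximately of fourth order~\cite{ledwith}. This gives rise to a tomographic regime at lengths between $\ell_e=v_F/\gamma_e$ and $\xi=v_F/\sqrt{\gamma_e\gamma_o}$~\cite{ledwithprl}.

The homogeneous problem is now well understood. Exact diagonalization finds one slow mode in each low odd harmonic~\cite{hofmanngran,nilsson}. A rigid deformation decays at a rate $\sim T^4\ln(T_F/T)$~\cite{uzair}, and Boeve and Hofmann recently obtained closed-form rates that show how a local temperature modulation, the thermal dressing, removes this logarithm~\cite{boeve}. Inhomogeneous systems are harder, because streaming converts odd harmonics into even ones. A shear wave of wave number $q$ in the tomographic regime decays at a rate $\sim\gamma_o(q\xi)^{4/3}\gg\gamma_o$, with a weight that shrinks as $(q\xi)^{-1/3}$~\cite{thuillier}. Transport in channels and Corbino disks likewise involves both rates~\cite{starkov,corbino}. For electrons, single harmonics can be isolated by high-order cyclotron resonance~\cite{moiseenko}.

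Maki, Gran and Hofmann~\cite{maki} established numerically that the odd-even effect is present in homogeneous atomic Fermi gases. They proposed to detect it as an enhanced damping of the quadrupole mode, which they estimated from the bulk viscosity at $q=1/R$, where $R$ is the cloud radius. This leaves open whether any excitation of the trapped cloud inherits the long odd-parity lifetime. To our knowledge, the question has not been answered since.

We answer it by treating the kinetic equation in the trap itself, without a relaxation-time approximation or a truncation in moments. There are three results. First, odd functions of the angular momentum $L$ are long-lived at every strength of the confinement. Second, at low temperature they obey a closed evolution equation, Eq.~\eqref{eq:main}, which yields their decay rates including the prefactor. These rates contain a logarithm that the bulk rates lack. Third, in a circular box the rates follow from an average over bulk harmonics. In the collisionless regime one averages the collision operators, and in the tomographic regime one averages their lowest eigenvalues. The modes carry a differential rotation, so that $\gamma_o$ can be read off from the decay of a flow profile.

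\section*{Results}

\noindent{\bf Long-lived modes in a trap.}
We set $\hbar=m^*=k_B=1$ and $\beta=1/T$, and consider a balanced two-component gas in the normal phase. The trap is either a circular box of radius $R$ with a specular wall or a smooth central potential $U(r)$. In the second case we assume $U(0)=0$, $U'>0$ and $(r^3U')'>0$ for $r>0$, and growth at least as a positive power of $r$. This includes the harmonic trap $U=\omega_r^2r^2/2$. The shape of the trap is the function $U$ of $r/R$, and the confinement is varied through $R$. The local chemical potential is $K(r)=\mu-U(r)$, and $T_F\simeq\mu$.

We write the deviation from equilibrium as $\delta n=\beta n_{\rm FD}(1-n_{\rm FD})\psi$. The linearized Boltzmann equation and the inner product are
\begin{equation}
(\partial_t+S+C)\psi=0,\qquad
\langle\phi,\psi\rangle=\int d^2r\,d^2p\;\beta n_{\rm FD}(1-n_{\rm FD})\,\phi\psi .
\label{eq:boltz}
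\end{equation}
Here $S={\bf p}\cdot\nabla_{\bf r}-\nabla U\cdot\nabla_{\bf p}$ is the streaming operator and $C\ge0$ is the collision operator with scattering amplitude $g$ (see Methods). The dissipation is $Q(\psi)=\langle\psi,C\psi\rangle$. Rates will be measured in units of
\begin{equation}
\Gamma_0=\frac{2\pi}{15}\,\frac{g^2T^4}{\mu^3}\,\Lambda,\qquad
\Lambda=\ln\frac{\mu}{T}+h_0,\qquad
h_0=\ln4-\frac{25}{12}+\gamma_E-\frac{\zeta'(4)}{\zeta(4)}\approx-0.056 .
\end{equation}
The constant $h_0$ is the one found for the bulk in Ref.~\cite{boeve}.

We call a perturbation azimuthal if it is invariant under rotations and odd under mirror reflection of the plane. This class is preserved by Eq.~\eqref{eq:boltz}. It contains every azimuthal flow and every odd function $F(L)$ of $L=({\bf r}\times{\bf p})_z$. Its density perturbation vanishes by symmetry. The mean field of the Landau parameter $F_0$ therefore drops out, apart from a static part that can be included in $U$.

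An odd function $F(L)$ is protected in two ways. It is constant along trajectories, so streaming does not act on it. It is also odd in ${\bf p}$ at every point of the cloud, so head-on collisions do not relax it. The following bound makes this quantitative, and it includes the nondegenerate edge of the cloud.

\medskip\noindent{\it Result 1.
Let the scattering amplitude be bounded in modulus by $g$, and let $\psi(0)=F(L)$ with $F$ odd and $F'''$ bounded. Then for all $t\geq0$ and all $R$,
\begin{equation}
\frac{\langle F,\psi(t)\rangle}{\|F\|^2}\ge1-t\,\frac{Q(F)}{\|F\|^2},\qquad
Q(F)\le\frac{\pi^2}{30}\,g^2T^4\,[\Lambda+O(1)]\,\sup|F'''|^2\int_{K>0}d^2r\,r^6 .
\label{eq:bound}
\end{equation}}

Let $L_F$ be the largest angular momentum at the Fermi energy. If $F$ is a fixed function of $s=L/L_F$, the size $R$ cancels from the bound on $Q(F)/\|F\|^2$, which is of order $\Gamma_0$. The lifetime is thus at least of order $1/\Gamma_0$ all the way from the collisionless to the hydrodynamic regime.

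\medskip\noindent{\bf Low-temperature relaxation spectrum.}
Consider the orbit with energy $\mu$ and angular momentum $L$. Let $\tau(L)$ be its radial period, let $\oint dt$ denote the integral over this period, and let $r_\parallel={\bf r}\cdot{\bf p}/p$. We define
\begin{equation}
D(L)=\mu^3\oint\frac{dt}{K}\,\bigl(r_\parallel^2-\overline{r_\parallel^2}\bigr)^2,\qquad
\overline{r_\parallel^2}=\frac{\oint dt\,r_\parallel^2/K}{\oint dt/K}.
\label{eq:D}
\end{equation}
A function on the Fermi surface is identified below with the energy-independent function of ${\bf r}$ and of the direction $\theta$ of ${\bf p}$ that it defines.

\medskip\noindent{\it Result 2.
Let the amplitude be a constant $g$. Let $T\to0$ at fixed $\mu$ and trap shape, with $g^2T^2\Lambda R/(\mu v_F)\to0$, as is the case at fixed $g$ and $R$. If $\psi(0)$ is a fixed odd square-integrable function of $L/L_F$, then $\|\psi(t)-F(t)\|/\|\psi(0)\|\to0$ uniformly for bounded $\Gamma_0t$, where $F(L,t)$ has the same initial value and solves
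\begin{equation}
\tau(L)\,\partial_tF=-\Gamma_0\,\partial_L^2\bigl[D(L)\,\partial_L^2F\bigr].
\label{eq:main}
\end{equation}
For a general azimuthal deformation of the Fermi surface, the initial value of $F$ is the orbit average of $\psi(0)$. The convergence then holds after averaging over time with the weight $\lambda\Gamma_0e^{-\lambda\Gamma_0t}$, for every $\lambda>0$.}
\medskip

The boundary conditions are $F=0$ at $L=0$ and otherwise the natural ones for the functional $\int D\,F''^2dL$. The derivation is given in Supplementary Note 2. The only stationary odd solution is the rigid rotation $F\propto L$.

Equation~\eqref{eq:D} has a simple meaning. At each point of the cloud, a thermal dressing proportional to $r_\parallel^2F''$ would switch off the nearly collinear head-on collisions that produce the logarithm. In the trap the dressing must be constant along an orbit, so it can only cancel the mean of $r_\parallel^2$. The variance remains.

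For the box, $L_F=v_FR$, $\tau\propto\sqrt{1-s^2}$ and $D=\tau L_F^4(1-s^2)^2/45$. The eigenfunctions are the Chebyshev polynomials of the second kind $U_n(s)$, with rates (Supplementary Note 3)
\begin{equation}
\Gamma_n=\frac{(n-1)n(n+2)(n+3)}{45}\,\Gamma_0,\qquad n=1,3,5,\dots
\label{eq:box}
\end{equation}
For the harmonic trap, $L_F=\mu/\omega_r$, and Eq.~\eqref{eq:main} becomes
\begin{equation}
\partial_tF=-\Gamma_0\,\partial_s^2\Bigl[\frac{(1-|s|)^2}{|s|}\,\partial_s^2F\Bigr].
\label{eq:harm}
\end{equation}
The trap frequency has dropped out. The spectrum is discrete, and its lowest nonzero rate satisfies (Supplementary Note 4)
\begin{equation}
79.5\,\Gamma_0<\Gamma_{\rm ho}<80.6\,\Gamma_0 .
\label{eq:harmrate}
\end{equation}
All higher rates exceed $350\,\Gamma_0$. Equations~\eqref{eq:box} and~\eqref{eq:harmrate} show that the temperature dependence in Result 1, including the logarithm, is sharp.

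\medskip\noindent{\bf Box trap at finite temperature.}
A leading logarithm is approached slowly. For the box, which is available in experiments~\cite{hueck}, we can avoid this expansion. Let $C_m=C_{-m}$ be the bulk collision operator in the harmonic $m$, acting on functions of $p$ with norm $\|e\|^2=\int p\,dp\,\beta n_{\rm FD}(1-n_{\rm FD})e^2$. Let $\gamma_m$ be its lowest eigenvalue and $e_m$ the normalized eigenfunction. These are the quantities computed in Refs.~\cite{maki,hofmanngran,nilsson}. Momentum conservation gives $\gamma_1=0$ and $e_1=p/v$, where $v=\|p\|\simeq v_F$. We now use $s=L/(pR)$ at all energies, and sums over $m$ run over $-n,-n+2,\dots,n$.

The error estimate below involves three more bulk quantities. The number $d=\max_m\|(1+p/v)(e_m-e_1)\|$, with $m\le n$ odd, measures how much the slow eigenfunctions differ. Among the even harmonics $2\le m\le n+1$, we let $\gamma_-$ be the smallest relaxation rate and $\gamma_+$ the largest of the matrix elements $\langle1,C_m1\rangle$.

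\medskip\noindent{\it Result 3.
Consider the box at any temperature, with any bounded amplitude that is invariant under rotations and reflections.

(a) In the collisionless limit $R\to0$, the state $U_n(s)e(p)$ evolves into $U_n(s)\exp(-t\bar C_n)e$, where
\begin{equation}
\bar C_n=\frac1{n+1}\sum_mC_m .
\label{eq:meanop}
\end{equation}

(b) For odd $n\ge3$ and $\psi(0)=U_n(s)e_1$, define the mean bulk rate
\begin{equation}
\bar\gamma_n=\frac1{n+1}\sum_m\gamma_m .
\label{eq:meanrate}
\end{equation}
Then for all $R$ and all $t\ge0$, with a constant $c_n$ that depends only on $n$,
\begin{equation}
\frac{\|\psi(t)-e^{-\bar\gamma_nt}\psi(0)\|}{\|\psi(0)\|}\le
c_n\Bigl[\frac{v\,d}{R\sqrt{\bar\gamma_n\gamma_-}}+\frac{R\sqrt{\bar\gamma_n\gamma_+}}{v}+d+\frac{R\bar\gamma_n}{v}\Bigr].
\label{eq:window}
\end{equation}}

To interpret part (b) we use the known bulk behavior at fixed $m$ and low temperature~\cite{ledwith,nilsson,boeve}. One has $\gamma_\pm\sim g^2T^2/T_F$, one has $\gamma_m\sim g^2T^4/T_F^3$ for odd $m\ge3$, and the slow eigenfunctions are rigid up to corrections of order $T/T_F$, so that $d=O(T/T_F)$. The right-hand side of Eq.~\eqref{eq:window} is then of order $\ell_e/R+R/\xi+T/T_F$. Throughout the tomographic regime $\ell_e\ll R\ll\xi$, the mode therefore decays exponentially at a rate that depends neither on $R$ nor on the even-parity rates. The first two rates are
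\begin{equation}
\bar\gamma_3=\tfrac12\gamma_3,\qquad\bar\gamma_5=\tfrac13(\gamma_3+\gamma_5).
\end{equation}
Successive modes determine the odd bulk rates one after another.

In the collisionless regime the slowest $n=3$ rate $\Gamma_3$ is the bottom of the spectrum of $\bar C_3=(C_1+C_3)/2$. For a constant amplitude, Supplementary Note 3 gives
\begin{equation}
\frac{\gamma_3}{2}\le\Gamma_3\le\frac{8\pi}{15}\,\frac{g^2T^4}{\mu^3}\Bigl[\Lambda+3-\frac9\Lambda+O\bigl(\Lambda\sqrt{T/\mu}\bigr)\Bigr].
\label{eq:gamma3}
\end{equation}
The upper bound uses the two-moment ansatz that reproduces exact diagonalization in the bulk for $m^2T/T_F\lesssim0.4$~\cite{boeve}. The same ansatz gives $\gamma_3/2$ when the bracket is replaced by $9-18/\Lambda$. The two brackets differ by $(\Lambda-3)^2/\Lambda$, which is less than five percent for $0.02\le T/T_F\le0.04$. Within this variational estimate, the collisionless and tomographic rates thus nearly coincide at these temperatures. By contrast, Eq.~\eqref{eq:meanop} shows that the even mode $n=2$ decays at a rate of at least $2\gamma_2/3$. With $\gamma_2\approx2g^2T^2/(3\pi\mu)$~\cite{nilsson}, we estimate that the odd mode lives about 16 times longer at $T=0.04\,T_F$.

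\medskip\noindent{\bf Differential rotation.}
A short azimuthal push creates the state $\psi(0)=V(r)p_\varphi$, where $V$ is the flow velocity. In the box we expand $V(r)=\sum_nV_nR_n^1(r/R)$ in the radial Zernike polynomials $R_1^1(\rho)=\rho$, $R_3^1(\rho)=3\rho^3-2\rho$, and so on. In the time-averaged sense of Result 2, the flow then evolves as (Supplementary Note 3)
\begin{equation}
V(r,t)\simeq\sum_{n\ \rm odd}\frac2{n+1}\,V_n\,R_n^1(r/R)\,e^{-\Gamma_nt}.
\label{eq:flow}
\end{equation}
The same holds in the tomographic regime with $\bar\gamma_n$ in place of $\Gamma_n$. The profile $R_3^1$ has a core and a rim that counter-rotate, and it carries no net angular momentum. A viscous fluid would lose it in a time of order $R^2\gamma_e/v_F^2$. Here only one half of it is lost quickly. The other half survives for the time $2/\gamma_3$, which is longer by a factor of order $(\xi/R)^2$.

\section*{Discussion}

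The odd-even effect survives confinement as a separation of lifetimes of the whole cloud. Compared with the quadrupole damping proposed in Ref.~\cite{maki}, the odd-parity rate now sets the leading behavior of the observable, and no effective wave number has to be assigned to the trap. Equation~\eqref{eq:flow} offers three separate tests: the surviving fraction $2/(n+1)$, a decay rate independent of the cloud size within each regime, and the $T^4$ law. The much smaller prefactor in Eq.~\eqref{eq:box} than in Eq.~\eqref{eq:harmrate} favors the box over the harmonic trap.

Our statements concern the semiclassical, linearized kinetic equation with binary collisions. They do not include pairing, three-body collisions or Landau parameters beyond $F_0$. They also assume exact rotational symmetry, so anisotropy and wall roughness must change the angular momentum of an atom more slowly than the modes decay. The harmonic-trap rate is determined only to leading logarithmic order, and the corrections may be large at present temperatures. We have not computed the crossover at $R\sim\ell_e$. Equation~\eqref{eq:identity} below shows, however, that at any $R$ the time-averaged autocorrelation of these modes is at least as large as in the collisionless limit.

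\section*{Methods}

For the collision integral of a two-component gas with amplitude $g$~\cite{maki}, the dissipation is
\begin{equation}
Q(\psi)=\frac{\beta g^2}{4(2\pi)^3}\int d^2r\prod_{i=1}^4d^2p_i\;
\delta({\bf p}_1+{\bf p}_2-{\bf p}_3-{\bf p}_4)\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,W\,(\Delta\psi)^2 .
\end{equation}
Here $\varepsilon_i=p_i^2/2$ and $\Delta\psi=\psi({\bf p}_1)+\psi({\bf p}_2)-\psi({\bf p}_3)-\psi({\bf p}_4)$. The product of Fermi factors is $W=\prod_i[2\cosh(w_i/2)]^{-1}$, with $w_i=\beta(\varepsilon_i-K)$. An amplitude bounded by $g$ gives a smaller $Q$. We write $Q(\phi,\psi)=\langle\phi,C\psi\rangle$. At fixed $T$ the operator $C$ is bounded and $S$ is skew-adjoint, so Eq.~\eqref{eq:boltz} generates a contraction semigroup.

The four momenta of a collision form a rectangle. In a frame at angle $\alpha$ aligned with its sides,
\[
{\bf p}_1=(a,b),\qquad{\bf p}_2=(a',b'),\qquad{\bf p}_3=(a,b'),\qquad{\bf p}_4=(a',b).
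\]
With ${\bf k}={\bf p}_3-{\bf p}_1$ and ${\bf k}'={\bf p}_4-{\bf p}_1$, the energy constraint is $\delta({\bf k}\cdot{\bf k}')$. Its Jacobian $1/k'$ cancels the factor $k'$ in $d^2k'$. The measure is therefore flat, a fact also used for resonant wave interactions~\cite{fgh}:
\begin{equation}
Q(\psi)=\frac{\beta g^2}{64\pi^3}\int d\Omega\;W(\Delta\psi)^2,\qquad
d\Omega=d^2r\,d\alpha\,da\,da'\,db\,db' .
\label{eq:rect}
\end{equation}
The angle runs over $[0,2\pi)$ and the four components run over the real line. We also use
\[
x=\tfrac12a^2,\quad x'=\tfrac12a'^2,\quad y=\tfrac12b^2,\quad y'=\tfrac12b'^2,\qquad
\nu=\beta(x-x'),\quad\eta=\beta(y-y'),\quad\sigma=\tfrac14\textstyle\sum_iw_i .
\]
The weight $W$ depends only on $(\sigma,\nu,\eta)$ and satisfies
\begin{equation}
W\le e^{-(2|\sigma|+|\nu|+|\eta|)/3},\qquad
\int d\sigma\,d\nu\,W=\frac{\eta^2}{4\sinh^2(\eta/2)},\qquad
M_2\equiv\int d\sigma\,d\nu\,d\eta\,\eta^2W=\frac{8\pi^4}{15}.
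\label{eq:W}
\end{equation}

Two consequences of the skew-adjointness of $S$ are used repeatedly. For the first, let $\psi(0)=F$ with $SF=0$, and put $\Delta_t=\|F\|^2-\langle F,\psi(t)\rangle$. Then
\[
\Delta_t=\int_0^tQ(F,\psi)\,dt',\qquad
\int_0^tQ(\psi)\,dt'=\tfrac12\bigl(\|F\|^2-\|\psi(t)\|^2\bigr)\le\Delta_t .
\]
The Cauchy--Schwarz inequality gives $\Delta_t^2\le tQ(F)\Delta_t$. This is the first inequality in Eq.~\eqref{eq:bound}. The second is derived in Supplementary Note 1.

For the second consequence, let $\psi$ solve the Laplace-transformed equation, and define a functional $\mathcal E$:
\begin{equation}
(\lambda\Gamma_0+S+C)\psi=\Gamma_0f,\qquad
\mathcal E(\phi)=\lambda\|\phi\|^2+Q(\phi)/\Gamma_0-2\langle f,\phi\rangle .
\label{eq:res}
\end{equation}
The streaming term drops out of the inner product of this equation with $\psi$, and also with any $\phi$ that satisfies $S\phi=0$. For every such $\phi$ it follows that
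\begin{equation}
\mathcal E(\psi)=-\langle f,\psi\rangle,\qquad
\mathcal E(\phi)-\mathcal E(\psi)=\lambda\|\phi-\psi\|^2+Q(\phi-\psi)/\Gamma_0\ge0 .
\label{eq:identity}
\end{equation}
A lower bound on $\mathcal E(\psi)$ and a matching trial function $\phi$ thus determine $\psi$. This is the usual strategy for the variational convergence of quadratic forms~\cite{mosco}. We return to the time domain with the Trotter--Kato theorem. It states that strong convergence of the resolvents of contraction semigroups, which may act on a sequence of approximating spaces, implies strong convergence of the semigroups, uniformly on bounded time intervals~\cite{trotter}.

\section*{Supplementary Note 1: Dissipation of a smooth odd deformation}

Let $\psi$ be smooth and odd in ${\bf p}$, with polynomially bounded derivatives. In the frame $\alpha$, split $\psi$ into its even and odd parts in $b$. Their cross term in Eq.~\eqref{eq:rect} changes sign under $(b,b')\to(-b,-b')$ and drops out. A rotation of the frame by $\pi/2$ exchanges the two parts, so they contribute equally.

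Write the even part as $\Phi(a,y)$. It is odd in $a$. Its collision difference is exactly $(a-a')(y-y')\Theta$, where $\Theta$ is the mean, over the rectangle with sides $[a',a]$ and $[y',y]$, of
\begin{equation}
\partial_a\partial_y\Phi=\frac12\int_{-1}^1dt\,(\partial_a\partial_b^2\psi)(a,tb).
\label{eq:theta}
\end{equation}
The dissipation per unit area is therefore
\begin{equation}
Q_{\bf r}=\frac{\beta g^2}{32\pi^3}\int d\alpha\,da\,da'\,db\,db'\;W\,(a-a')^2(y-y')^2\,\Theta^2 .
\end{equation}

We change variables to $\sigma,\nu,\eta$ and $y_-=\min(y,y')$. Then $x_-=\min(x,x')$ equals $K'-y_-$, with $K'=K+T(\sigma-|\nu|/2-|\eta|/2)$, and $0<y_-<K'$. After summing over the sixteen choices of signs, the measure that multiplies $W\Theta^2$ is
\begin{equation}
T^5\eta^2\,d\sigma\,d\nu\,d\eta\;\frac{dy_-}{\sqrt{y_-(y_-+T|\eta|)}}
\Bigl[16+8\,\frac{(\sqrt x-\sqrt{x'})^2}{\sqrt{xx'}}\Bigr].
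\label{eq:measure}
\end{equation}
The term $16$ comes entirely from $aa'<0$. Its integral over $y_-$ is proportional to
\[
2\,{\rm arsinh}\sqrt{K'/(T|\eta|)}\le\ln\bigl[4+4K'/(T|\eta|)\bigr].
\]
The fraction in the second term is at most $\sqrt{T|\nu|/x_-}$. Its integral over $y_-$ is hence at most $\pi\sqrt{|\nu/\eta|}$ for all $K$, and it is $O(\sqrt T\Lambda)$ at fixed $K>0$. For $K<0$ the domain is empty unless $\sigma>\beta|K|$. With Eq.~\eqref{eq:W} we obtain, for a numerical constant $c$,
\begin{equation}
Q_{\bf r}\le\frac{4\pi}{15}g^2T^4\int d\alpha\,\sup\Theta^2\times
\begin{cases}\ln(1+\beta K)+c,&K\ge0,\\ c\,e^{-\beta|K|/2},&K<0.\end{cases}
\label{eq:uniform}
\end{equation}

For $\psi=F(L)$, Eq.~\eqref{eq:theta} gives $|\Theta|\le r^3|\sin\alpha|\cos^2\alpha\,\sup|F'''|$, with $\alpha$ measured from ${\bf r}$. The angular integral of $\sin^2\alpha\cos^4\alpha$ is $\pi/8$. Integrating Eq.~\eqref{eq:uniform} over the plane completes the proof of Result 1.

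Now fix $K>0$ and let $T\to0$. In the leading term of Eq.~\eqref{eq:measure}, $a'=-a+O(\sqrt T)$. Up to $O(\sqrt T)$, the mean $\Theta$ is thus
\[
\Theta_0(\alpha,u)=\partial_y\Phi/a\qquad\text{at}\quad y=Ku,\quad a^2=2K(1-u).
\]
All errors grow at most polynomially in $(\sigma,\nu,\eta)$ and are controlled by $W$. The $y_-$ integral of a constant is $\ln[4K/(T|\eta|)]$, and the average of $\ln(4/|\eta|)$ with the weight $\eta^2W$ is $h_0$. Hence
\begin{equation}
Q_{\bf r}=\frac{4\pi}{15}g^2T^4\int d\alpha\Bigl\{\Theta_0(\alpha,0)^2\Bigl[\ln\frac KT+h_0\Bigr]
+\int_0^1\frac{du}u\bigl[\Theta_0(\alpha,u)^2-\Theta_0(\alpha,0)^2\bigr]+O(\sqrt T\Lambda)\Bigr\}.
\label{eq:local}
\end{equation}
For a single harmonic this is the constant-amplitude case of Eq.~(2) of Ref.~\cite{boeve}. We have rederived it because the trap also requires the uniform bound~\eqref{eq:uniform}.

Let $h({\bf r},\theta)$ be the second derivative of $\psi$ along the tangent line to the local Fermi circle at the angle $\theta$. Then $\Theta_0(\theta,0)^2=h^2/(2K)$. The estimates behind Eq.~\eqref{eq:uniform} tolerate polynomial growth of $\Theta$ and justify integration over ${\bf r}$ by dominated convergence:
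\begin{equation}
\lim_{T\to0}\frac{Q(\psi)}{\Gamma_0}=\mu^3\int_{K>0}d^2r\,d\theta\,\frac{h^2}{K}.
\label{eq:leading}
\end{equation}

We finally need a crude bound for functions of either parity. The same change of variables gives
\[
\int W\,da\,da'\,db\,db'=4T^3\int d\sigma\,d\nu\,d\eta\;W\int_0^{K'}\frac{dy_-}{\sqrt{xx'yy'}}=O(T^3\Lambda)
\]
for $K\ge K_0>0$. A bounded function $\chi$ supported in this region therefore has
\begin{equation}
Q(\chi)=O(g^2T^2\Lambda).
\label{eq:crude}
\end{equation}

\section*{Supplementary Note 2: Derivation of the evolution equation}

By rescaling we set $\mu=R=1$, so that the hypothesis of Result 2 reads $g^2T^2\Lambda\to0$. We use the variables $({\bf r},\theta,w)$, where $w=\beta(E-\mu)$ and $E=p^2/2+U$. The measure of the inner product is then $d^2r\,d\theta\,dw/[4\cosh^2(w/2)]$, independent of $T$. Functions are extended by zero to $w<-\beta K$. On the Fermi surface, rotationally invariant functions are integrated with $d^2r\,d\theta=2\pi\,dL\,dt$. The streaming operator acts at fixed $w$ and depends on $w$ through $p=\sqrt{2(K+Tw)}$. Away from the edge of the cloud we can expand it as $S=S_0+TwS_1+O(T^2)$.

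Let $\mathcal D$ be the set of odd functions $F\in L^2(\tau\,dL)$ for which $F''$ is locally square integrable on $(-L_F,L_F)$ and
\[
Q_0(F)=2\pi\int D\,F''^2\,dL<\infty .
\]
Since $r_\parallel^2$ is not constant on any noncircular orbit, $D$ is bounded away from zero on compact subintervals. The form $Q_0$ is therefore closed. Its self-adjoint operator defines Eq.~\eqref{eq:main}.

Let $\psi_T$ solve Eq.~\eqref{eq:res} for an azimuthal source $f({\bf r},\theta)$. The first relation in Eq.~\eqref{eq:identity} shows that $\|\psi_T\|$ and $Q(\psi_T)/\Gamma_0$ are bounded. Let $\psi_0$ be the weak limit of any subsequence. In Steps 1--4 we show that $\psi_0=F(L)$ with $F\in\mathcal D$, and that
\begin{equation}
\liminf Q(\psi_T)/\Gamma_0\ge Q_0(F).
\label{eq:liminf}
\end{equation}
No smoothness of $\psi_T$ is assumed. Step 5 constructs matching trial functions.

\medskip\noindent{\it Step 1: The limit is constant on orbits.}
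Let $\chi({\bf r},\theta,w)$ be bounded, smooth in $({\bf r},\theta)$, and supported in $K\ge K_0>0$ and $|w|\le w_0$. In the box we also require the specular boundary condition. Equations~\eqref{eq:res} and~\eqref{eq:crude} give
\begin{equation}
\langle\psi_T,S\chi\rangle=Q(\psi_T,\chi)+\Gamma_0\langle\lambda\psi_T-f,\chi\rangle=O(g^2T^3\Lambda)=o(T).
\label{eq:stream}
\end{equation}
In particular $S_0\psi_0=0$. Our assumptions on $U$ leave a single radial orbit for each $L$. Hence $\psi_0$ is a function of $L$ and $w$. It is odd in $L$ by mirror symmetry, and thus odd under $\theta\to\theta+\pi$.

\medskip\noindent{\it Step 2: A lower bound on the dissipation.}
We apply the Cauchy--Schwarz inequality to Eq.~\eqref{eq:rect}, with a test function $J$ concentrated on nearly collinear head-on collisions. It is built from three factors.

The first factor is a smooth function $j({\bf r},\theta)$, odd under $\theta\to\theta+\pi$ and supported in $K\ge K_0$.

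The second is a bounded, compactly supported function $\varpi(w_1,\nu,\eta)$. We take it even under $x\leftrightarrow x'$, which exchanges $w_1\leftrightarrow w_4$ and $w_3\leftrightarrow w_2$. We take it odd under $y\leftrightarrow y'$, which exchanges $w_1\leftrightarrow w_3$ and $w_4\leftrightarrow w_2$. We put
\[
\varpi_k(w_1)=\int d\nu\,d\eta\,\eta^k\varpi,\qquad
M=\int dw\,\varpi_1=2\int dw\,w\,\varpi_0,\qquad
M'=\int dw_1\,d\nu\,d\eta\,\frac{\varpi^2}{W}.
\]
The two expressions for $M$ agree because $\eta=w_1-w_3$.

For the third factor, fix $0<\delta<1$ and an integer $N\ge1/\delta$. Choose a bounded function $z_0$ that equals one on $[0,1]$, vanishes beyond $2$, and has $\int_0^2z_0(t)t^{l-1}dt=0$ for $1\le l\le N$. A polynomial on $[1,2]$ achieves this. Let $z(y)=z_0(y/T^\delta)/y$ for $y>c_0T$, and $z=0$ otherwise, where $c_0$ exceeds $|\eta|$ on the support of $\varpi$. Then
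\begin{equation}
Z\equiv\int z\,dy=(1-\delta)\Lambda+O(1),\qquad
\int yz^2dy=Z+O(1),\qquad
\int y^lz\,dy=O(T^l)\quad(1\le l\le N).
\label{eq:z}
\end{equation}

With $\bar y=(y+y')/2$, we define $J=0$ for $aa'>0$ and otherwise
\[
WJ={\rm sgn}(a)\,|aa'bb'|\;j({\bf r},\alpha)\,\varpi\,z(\bar y).
\]
This function is odd under $a\leftrightarrow a'$ and under $b\leftrightarrow b'$. The four terms of $\Delta\psi$ therefore contribute equally to $\int d\Omega\,WJ\Delta\psi$. The sign of $b'$ gives a factor of two, and so does the sign of $a$, because $j$ is odd. For $a>0$ the momentum ${\bf p}_1$ has direction $\theta=\alpha\pm\vartheta$, according to the sign of $b$, with $\sin^2\vartheta=y/\varepsilon_1$. Hence
\[
\int d\Omega\,WJ\Delta\psi=16T^3\int d^2r\,d\theta\,dw\;\psi\int d\nu\,d\eta\;\varpi\int d\bar y\;z(\bar y)\,
\hat\jmath\Bigl(\frac{\bar y+T\eta/2}{K+Tw}\Bigr),
\]
where $\hat\jmath(\sin^2\vartheta)=j(\theta+\vartheta)+j(\theta-\vartheta)$.

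The function $\hat\jmath(u)=2j+u\,\partial_\theta^2j+\dots$ is smooth near $u=0$. We expand it to order $N$ and use Eq.~\eqref{eq:z}. The Taylor remainder contributes $O(T^{\delta(N+1)})=O(T)$, so the innermost integral equals $Z[2j+T\eta\,\partial_\theta^2j/(2K)]+O(T)$. Thus $\int d\Omega\,WJ\Delta\psi_T=16T^4ZX_T$, with
\begin{equation}
X_T=\int d^2r\,d\theta\,dw\;\psi_T\Bigl[2\beta\varpi_0\,j+\varpi_1\frac{\partial_\theta^2j}{2K}\Bigr]+O(1/\Lambda).
\label{eq:X}
\end{equation}

There are eight choices of signs with $aa'<0$, and $|aa'bb'|\le4\bar y\,[K+o(1)]$ on the support of $J$. It follows that
\[
\int d\Omega\,WJ^2\le32T^3ZM'\,[1+o(1)]\int d^2r\,d\theta\,Kj^2 .
\]
The support of $J$ has $y,y'\ll K$. Its image under a rotation of the frame by $\pi/2$ has $x,x'\ll K$. The two regions are disjoint and contribute equally to $Q$. Applying the Cauchy--Schwarz inequality in each, and using $\Gamma_0=M_2g^2T^4\Lambda/(4\pi^3)$, we find
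\begin{equation}
\frac{Q(\psi_T)}{\Gamma_0}\ge[1-\delta-o(1)]\,\frac{X_T^2}{M_2M'\int d^2r\,d\theta\,Kj^2}.
\label{eq:cs}
\end{equation}

\medskip\noindent{\it Step 3: The limit is independent of energy.}
By Eq.~\eqref{eq:cs}, $X_T$ is bounded. Multiplying Eq.~\eqref{eq:X} by $T$ gives $\int dw\,\varpi_0\,\psi_j=0$, where $\psi_j(w)=\int d^2r\,d\theta\,j\psi_0$. This holds for every $\varpi$ with the stated symmetries. Therefore
\[
\psi_j(w_1)-\psi_j(w_1-\eta)=-[\psi_j(w_4)-\psi_j(w_4-\eta)]
\]
for almost all $(w_1,w_4,\eta)$. At fixed $\eta$ the difference on the left must be a constant equal to its own negative, so it vanishes. Thus $\psi_j$ is constant for every odd $j$, and $\psi_0=F(L)$.

\medskip\noindent{\it Step 4: Evaluation of the bound.}
Take $j=S_0\chi_0$ with $\chi_0({\bf r},\theta)$ rotationally invariant. Then
\[
2\beta\varpi_0j=2\beta S(\varpi_0\chi_0)-2w\varpi_0S_1\chi_0+O(T).
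\]
By Eq.~\eqref{eq:stream}, the first term does not contribute to $X_T$ in the limit. Hence $X_T\to MY$, with
\[
Y=\int d^2r\,d\theta\,F\Bigl[\frac{\partial_\theta^2j}{2K}-S_1\chi_0\Bigr].
\]
Suppose for the moment that $F$ is smooth. At fixed $({\bf r},\theta)$, the exact invariant $F(L)$ has the expansion $F+TwLF'/(2K)+O(T^2)$. It is orthogonal to $S\chi_0$ at each $w$, which gives $\int FS_1\chi_0=-\int jLF'/(2K)$. We also have $\partial_\theta^2F=2Kr_\parallel^2F''-LF'$. Consequently
\begin{equation}
Y=\int d^2r\,d\theta\,j\,r_\parallel^2F''=2\pi\int dL\,F\,A'',\qquad A(L)=\oint dt\,r_\parallel^2\,j .
\label{eq:Y}
\end{equation}
The last expression for $Y$ extends to every square-integrable $F$ by continuity.

We now choose $\varpi=\eta W$ for $\max_i|w_i|\le w_0$ and zero otherwise, so that $M'=M$. Letting first $T\to0$, and then $w_0\to\infty$ and $\delta\to0$, Eq.~\eqref{eq:cs} becomes
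\begin{equation}
\liminf\frac{Q(\psi_T)}{\Gamma_0}\ge\frac{\bigl(2\pi\int dL\,FA''\bigr)^2}{\int d^2r\,d\theta\,Kj^2}.
\label{eq:dual}
\end{equation}

Let $c(L)$ be smooth, odd and compactly supported in $0<|L|<L_F$, and take $j=c\,(r_\parallel^2-\overline{r_\parallel^2})/K$. Its integral over half a radial period vanishes. Its time integral from the pericenter is therefore an admissible $\chi_0$, which vanishes at the wall in the case of the box. For this choice $A=cD$ and $\int Kj^2=2\pi\int c^2D\,dL$. The supremum of Eq.~\eqref{eq:dual} over $c$ is $2\pi\int DF''^2dL$, taken over $L\ne0$.

It remains to exclude a jump at $L=0$. Take $\chi_0=c(L)\,r_\parallel\,B(r)$, with $c$ odd and supported near zero. Here $B\ge0$ is a smooth bump away from the center and the edge of the cloud. Then $A=cA_0$, where $A_0$ is smooth and even, with $A_0(0)=-2\oint dt\,B\,r^2p\ne0$. Equation~\eqref{eq:dual} gives $|\int FA''dL|^2\le{\rm const}\times\int A^2dL$ for all smooth odd $A$ supported near zero. For even $A$ the left-hand side vanishes. Thus $F''$ is square integrable across $L=0$. This proves $F\in\mathcal D$ and Eq.~\eqref{eq:liminf}.

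\medskip\noindent{\it Step 5: Trial functions.}
Let $H$ be smooth and odd, with $H''$ compactly supported in $0<|L|<L_F$. Define
\[
\phi=H(L)-(E-\mu)\,\overline{r_\parallel^2}\,H''(L).
\]
This function satisfies $S\phi=0$, is odd in ${\bf p}$, and tends to $H$ in norm. Its tangential second derivative on the Fermi surface is $h=(r_\parallel^2-\overline{r_\parallel^2})H''$. Equation~\eqref{eq:leading} gives $Q(\phi)/\Gamma_0\to Q_0(H)$.

Such functions $H$ are dense in $\mathcal D$. To see this, put $\ell=L_F-|L|$. Near $\ell=0$ we have $\tau\asymp\ell^k$, with $k=0$ in a smooth trap and $k=1/2$ in the box. Along the orbit $r_\parallel^2$ ranges from zero to a value of order $\ell$, so $D\asymp\ell^{k+2}$. Two applications of Hardy's inequality give
\[
\int_0^{\ell_0}\ell^kG^2\,d\ell\le{\rm const}\int_0^{\ell_0}\ell^{k+4}G''^2\,d\ell
\qquad\text{if}\quad G(\ell_0)=G'(\ell_0)=0 .
\]
Replacing $F$ by its tangent line for $\ell<\ell_0$ is hence an arbitrarily small change, both in norm and in $Q_0$. On the remaining interval we approximate $F''$ in $L^2(D\,dL)$ by smooth compactly supported functions, keeping $F(0)$ and $F'(0)$ fixed.

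\medskip\noindent{\it Conclusion.}
Let $\mathcal E_0(F)=\lambda\|F\|^2+Q_0(F)-2\langle f,F\rangle$. Its minimizer $F_*$ is the Laplace transform, in the variable $\Gamma_0t$, of the solution of Eq.~\eqref{eq:main} that starts from the orbit average of $f$. Equations~\eqref{eq:identity} and~\eqref{eq:liminf} and Step 5 give
\[
\limsup_{T\to0}\lambda\|\phi-\psi_T\|^2\le\mathcal E_0(H)-\mathcal E_0(F_*).
\]
Letting $H\to F_*$ in $\mathcal D$ shows that $\psi_T\to F_*$ in norm. This is the time-averaged statement of Result 2. The statement at fixed times follows from the Trotter--Kato theorem.

\section*{Supplementary Note 3: Circular box}

\noindent{\it Low-temperature spectrum.}
Along a chord, $r_\parallel$ is uniformly distributed between $\pm R\sqrt{1-s^2}$. The variance of $r_\parallel^2$ is $4R^4(1-s^2)^2/45$, which gives the stated $D$. The Gegenbauer equations for $U_n$ and $U_n'$ read
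\[
[(1-s^2)^{3/2}U_n']'=-n(n+2)(1-s^2)^{1/2}U_n,\qquad
[(1-s^2)^{5/2}U_n'']'=-(n-1)(n+3)(1-s^2)^{3/2}U_n' .
\]
Combining them gives Eq.~\eqref{eq:box}. There are no boundary terms at $s=\pm1$, and the $U_n$ are complete, so this is the whole spectrum.

\medskip\noindent{\it Harmonic content of the modes.}
Let $\rho=r/R$, and let $\vartheta$ be the angle between ${\bf p}$ and the azimuthal direction. The coordinates $s=\rho\cos\vartheta$ and $x_\parallel=r_\parallel/R=\rho\sin\vartheta$ fill the unit disk with uniform measure, and $S=(p/R)\,\partial/\partial x_\parallel$. The projection $\Pi$ onto the kernel of $S$ is the average over $x_\parallel$ at fixed $s$ and $p$. The Zernike polynomials $Z_n^m=R_n^{|m|}(\rho)\cos m\vartheta$, with $R_n^{|m|}(1)=1$, obey
\begin{equation}
U_n(s)=\sum_mZ_n^m,\qquad\Pi Z_n^m=\frac{U_n(s)}{n+1}.
\label{eq:zernike}
\end{equation}
These are classical identities of X-ray tomography~\cite{cormack}. They hold because $U_n(s)$, $Z_n^m$ and $\Pi Z_n^m$ are polynomials of degree $n$ that are orthogonal on the disk to all polynomials of lower degree. The coefficients are fixed by the values at $\rho=1$.

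\medskip\noindent{\it Proof of Result 3(a).}
Let $R\to0$ in Eq.~\eqref{eq:res} at fixed $T$. Since $C$ is bounded and $S\propto1/R$, every weak limit of $\psi$ lies in the kernel of $S$. The functional $\mathcal E$ is weakly lower semicontinuous. Equation~\eqref{eq:identity} then shows that $\psi$ converges in norm to the minimizer of $\mathcal E$ on this kernel. By the Trotter--Kato theorem, the limiting evolution is generated by $\Pi C\Pi$. Equation~\eqref{eq:zernike} gives
\[
\Pi C(U_ne)=\Pi\sum_mZ_n^m\,C_me=U_n\,\bar C_ne .
\]

\medskip\noindent{\it Proof of Result 3(b).}
We normalize the disk to unit area and let $c$ denote constants that depend only on $n$. Define
\[
Y_m=\int_0^{x_\parallel}\Bigl[Z_n^m-\frac{U_n}{n+1}\Bigr]dx_\parallel,\qquad
\phi=\sum_mZ_n^me_m,\qquad
\chi=-\frac Rv\sum_m\gamma_mY_m .
\]
The function $\phi$ is even in $x_\parallel$, and $Y_m$ vanishes at the wall by Eq.~\eqref{eq:zernike}. Both $\phi$ and $\chi$ therefore satisfy the specular boundary condition. Equations~\eqref{eq:zernike} and~\eqref{eq:meanrate} give
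\[
S\chi=-e_1\sum_m(\gamma_m-\bar\gamma_n)Z_n^m,\qquad
S\phi=\frac pR\sum_m\frac{\partial Z_n^m}{\partial x_\parallel}\,(e_m-e_1).
\]
The residual of the approximate eigenfunction $\phi+\chi$ is thus
\[
\mathcal R\equiv(S+C-\bar\gamma_n)(\phi+\chi)
=S\phi+C\chi+\sum_m(\gamma_m-\bar\gamma_n)Z_n^m(e_m-e_1)-\bar\gamma_n\chi .
\]

Both $S\phi$ and $\chi$ are polynomials of degree at most $n+1$ that are odd in $s$ and odd in $x_\parallel$. They contain only the harmonics $\sin m\vartheta$ with even $2\le m\le n+1$. Using $\gamma_m\le(n+1)\bar\gamma_n$, we obtain for any function $f$
\[
|\langle S\phi,f\rangle|\le c\,\frac{vd}{R}\sqrt{\frac{Q(f)}{\gamma_-}},\qquad
|Q(\chi,f)|\le c\,\frac{R\bar\gamma_n}{v}\sqrt{\gamma_+Q(f)} .
\]
It follows that $|\langle\mathcal R,f\rangle|\le A_1\sqrt{Q(f)}+A_2\|f\|$, where
\[
A_1=c\Bigl[\frac{vd}{R\sqrt{\gamma_-}}+\frac{R\bar\gamma_n\sqrt{\gamma_+}}{v}\Bigr],\qquad
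A_2=c\,\bar\gamma_n\Bigl[d+\frac{R\bar\gamma_n}v\Bigr].
\]
The error $f=\psi(t)-e^{-\bar\gamma_nt}(\phi+\chi)$ obeys
\[
\frac12\frac{d}{dt}\|f\|^2=-Q(f)-e^{-\bar\gamma_nt}\langle\mathcal R,f\rangle
\le\frac{A_1^2}4e^{-2\bar\gamma_nt}+A_2e^{-\bar\gamma_nt}\|f\| .
\]
Integration gives $\sup_t\|f\|\le c\,[\|f(0)\|+A_1/\sqrt{\bar\gamma_n}+A_2/\bar\gamma_n]$. Since $\|f(0)\|=\|\psi(0)-\phi-\chi\|\le c\,(d+R\bar\gamma_n/v)$, Eq.~\eqref{eq:window} follows.

\medskip\noindent{\it Proof of Eq.~\eqref{eq:gamma3}.}
The lower bound follows from $C_1\ge0$. For the upper bound take $e=(p/v_F)^3[1+(\kappa-3)(\varepsilon-\mu)/(2\mu)]$ with $v_F^2=2\mu$. Both $e\cos\theta$ and $e\cos3\theta$ are polynomials in ${\bf p}$. For these two functions, $v_F^3\Theta_0$ equals $(\kappa-1)\cos\alpha$ and $[\kappa-9-4(\kappa-3)u]\cos3\alpha$, respectively. In units of $\pi g^2T^4/(30\mu^3)$, Eq.~\eqref{eq:local} gives
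\[
\langle e,C_1e\rangle\simeq(\kappa-1)^2\Lambda,\qquad
\langle e,C_3e\rangle\simeq(\kappa-9)^2\Lambda+48(\kappa-3),
\]
in agreement with Ref.~\cite{boeve}. Their mean is smallest at $\kappa=5-12/\Lambda$, where it equals $16(\Lambda+3-9/\Lambda)$. The second expression alone has the minimum $32(9-18/\Lambda)$, which is the variational estimate of $\gamma_3$ used in the main text.

\medskip\noindent{\it Proof of Eq.~\eqref{eq:flow}.}
The flow $V=R_n^1(\rho)$ corresponds to $\psi=pZ_n^1$, whose orbit average is $pU_n/(n+1)$. Only the terms $m=\pm1$ in Eq.~\eqref{eq:zernike} carry a current. The flow velocity of the orbit average is therefore $2R_n^1/(n+1)$, and Result 2 gives Eq.~\eqref{eq:flow}.

In the tomographic regime, Result 3(b) governs the orbit average. The remainder of the initial state is $S\chi_1$ with $\chi_1=RY_1$. Let $G=(\gamma+S+C)^{-1}$ with $\gamma>0$. Then $GS\chi_1=\chi_1-G(\gamma+C)\chi_1$. The function $f=GC\chi_1$ satisfies $\gamma\|f\|^2+Q(f)=Q(\chi_1,f)$, and hence $\gamma\|f\|^2\le Q(\chi_1)/4$. The time average of the remainder is thus bounded by
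\[
\|\gamma GS\chi_1\|\le2\gamma\|\chi_1\|+\tfrac12\sqrt{\gamma Q(\chi_1)} .
\]
For $\gamma\sim\bar\gamma_n$ this is of relative order $R/\xi$.

\section*{Supplementary Note 4: Harmonic trap}

The radial period is $\tau=\pi/\omega_r$. Along an orbit with $0<s<1$, the quantity $\tilde K=2K/\mu$ and $r_\parallel$ satisfy
\[
\tilde K=1-\sqrt{1-s^2}\,\cos2\omega_rt,\qquad
r_\parallel^2=\frac{\mu}{\omega_r^2}\Bigl(2-\tilde K-\frac{s^2}{\tilde K}\Bigr).
\]
The time averages of $\tilde K$, $\tilde K^{-1}$, $\tilde K^{-2}$ and $\tilde K^{-3}$ are $1$, $1/s$, $1/s^3$ and $(3-s^2)/(2s^5)$. Inserting them in Eq.~\eqref{eq:D} gives
\[
D=2\tau L_F^4\Bigl[1+2s+\frac{3-s^2}{2s}-s\Bigl(1+\frac1s\Bigr)^2\Bigr]=\tau L_F^4\,\frac{(1-s)^2}{s},
\]
which is Eq.~\eqref{eq:harm}.

Let $\mathcal K$ be the inverse of the operator $\partial_s^2[(1-s)^2s^{-1}\partial_s^2]$ on the functions in $L^2(0,1)$ that are orthogonal to $s$. Explicitly, $F=\mathcal Kf$ vanishes at $s=0$, is orthogonal to $s$, and satisfies
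\[
F''=\frac{s\,P(s)}{(1-s)^2},\qquad P(s)=\int_s^1(s'-s)f(s')\,ds',\qquad
\langle f,\mathcal Kf\rangle=\int_0^1\frac{s\,P^2}{(1-s)^2}\,ds .
\]
After its component along $s'$ is removed, the function $\max(s'-s,0)$ has the squared norm $s^2(1-s)^3(3+s)/12$. Therefore
\[
{\rm Tr}\,\mathcal K=\frac1{12}\int_0^1s^3(1-s)(3+s)\,ds=\frac{11}{720}.
\]
The trace is finite, so the spectrum is discrete. We denote the eigenvalues of $\mathcal K$ by $k_1\ge k_2\ge\dots>0$. The nonzero decay rates are $\Gamma_0/k_j$.

For $f=20s^3-12s$ we have $P=s(1-s^2)^2$ and
\[
\mathcal Kf=\frac{s^4}{12}+\frac{s^5}{10}+\frac{s^6}{30}-\frac{163\,s}{1680}.
\]
The moments $m_j=\langle f,\mathcal K^jf\rangle$ are
\[
m_0=\frac{64}7,\qquad m_1=\frac{55}{504},\qquad
m_2=\frac{20819}{4633200}-\frac{26569}{8467200}=1.355565\ldots\times10^{-3}.
\]
They give $k_1\ge m_2/m_1>0.0124219$. Subtracting this from the trace shows that $k_2<1/350$. The operator $(\mathcal K-k_1)(\mathcal K-1/350)$ is then nonnegative. Taking its expectation value in $f$, as in Temple's inequality, we obtain
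\[
k_1\le\frac{m_2-m_1/350}{m_1-m_0/350}<0.012576 .
\]
The two bounds on $k_1$ give Eq.~\eqref{eq:harmrate}.

\end{document}
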